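# A p-adic Knight–Pillay–Steinhorn theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be an expansion of a $p$-adically closed field in which every definable subset of the line is semialgebraic. We prove that the same holds in every elementarily equivalent structure, so that $K$ is $P$-minimal. It follows that an expansion of a $p$-adic field is dp-minimal if and only if it is $P$-minimal, which answers a question of Simon and Walsberg. We also prove the global Jacobian property in every $P$-minimal field, and deduce that $P$-minimal theories with definable Skolem functions are Hensel minimal.

## 1. Introduction

A *$p$-adically closed field* is a field elementarily equivalent to a finite extension of $\mathbb Q_p$. "Definable" allows parameters, and "semialgebraic" means definable in the language of rings. For an expansion $K$ of such a field, consider the condition

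$$\text{every definable subset of }K\text{ is semialgebraic.}\tag{$*$}$$

Haskell and Macpherson [HM] call $K$ *$P$-minimal* if $(*)$ holds in every structure elementarily equivalent to $K$. This is the hypothesis behind their dimension theory and its completion by Cubides Kovacsics, Darnière and Leenknegt [CDL]. It is also the hypothesis of the later theorems on definable completeness [CD] and generic differentiability [J].

The real analogue of $(*)$ is o-minimality. A foundational theorem of Knight, Pillay and Steinhorn [KPS] says that o-minimality passes automatically to elementarily equivalent structures. To my knowledge, the $p$-adic statement has remained open, even for expansions of $\mathbb Q_p$. Darnière and Halupczok [DH] point out how little is known under $(*)$ alone. They derive $P$-minimality from $p$-optimality, a condition on definable sets in every number of variables.

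**Theorem A.** *Every expansion of a $p$-adically closed field satisfying $(*)$ is $P$-minimal.*

No Skolem functions, completeness or saturation are assumed. Thus all theorems about $P$-minimal fields, including those of [CDL], hold under $(*)$.

$P$-minimal structures are dp-minimal. Simon and Walsberg [SW] proved that dp-minimal expansions of finite extensions of $\mathbb Q_p$ satisfy $(*)$, and asked whether every dp-minimal expansion of $\mathbb Q_p$ is $P$-minimal. Their theorem and Theorem A give the answer.

**Corollary B.** *For an expansion of a finite extension of $\mathbb Q_p$, dp-minimality, $P$-minimality and $(*)$ are equivalent.*

Our second theorem is a $p$-adic counterpart of the monotonicity theorem. For a finite nonempty $C\subseteq K$ and an integer $m\ge1$, the balls *$m$-next to $C$* are the sets

$$\{y: v(y-x)\ge m+\max_{c\in C}v(x-c)\},\qquad x\notin C.$$

**Theorem C.** *Let $K$ be $P$-minimal, with valuation ring $\mathcal O$ and uniformizer $\pi$.*

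1. *Let $f:K\to K$ be definable and $j\ge1$ an integer. There are $C$ and $m$ such that, on every ball $B$ which is $m$-next to $C$, the function $f$ is differentiable and*
$$\frac{f(y)-f(z)}{y-z}\in f'(x)(1+\pi^j\mathcal O)\qquad(x,y,z\in B,\ y\ne z).$$
2. *If $\operatorname{Th}(K)$ has definable Skolem functions, it is 1-h-minimal in the sense of [CHRV].*

Previously, Kuijpers and Leenknegt [KL] proved a local version of (1) for theories of $P$-minimal expansions of $p$-adic fields. Johnson [J] proved generic strict differentiability in general. Those results give an unspecified neighbourhood of each generic point, whereas in (1) its size is proportional to the distance from $C$. Part (2) makes the Taylor approximation results of [CHRV] available. Its hypothesis is not automatic [CN].

Section 3 proves the analogue of Theorem A for the value group. Section 4 draws two further consequences from $(*)$. Section 5 proves Theorem A by showing that, in a saturated extension, the balls cut by a definable set stay within bounded distance of finitely many paths. Section 6 proves Theorem C.

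## 2. Notation and standard facts

**$\mathbb Z$-groups.** Let $\Gamma$ be a model of $\operatorname{Th}(\mathbb Z,+,<)$. Elements of $\mathbb Z\subseteq\Gamma$ are called *integers* or *standard*. An element is *infinite* if it exceeds every integer.

A *progression of step $d$* is the intersection of an interval with a coset of $d\Gamma$, where $d\geq1$ is an integer. The *Presburger* subsets of $\Gamma$ are the finite unions of progressions. An integer $n\ge1$ is a *modulus* for $S$ if $S\triangle(S+n)$ is finite. Every Presburger set has a modulus, so an infinite Presburger set has two points at standard distance. A set is *$L$-separated* if distinct elements differ by at least $L$.

A function on a progression of step $d$ is *linear* if it has the form $x\mapsto c'+k(x-c)/d$ with $k\in\mathbb Z$. A function is *piecewise linear* if its domain is a finite union of progressions on which it is linear.

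**Fields.** For a $p$-adically closed field $K$, let $\Gamma$ be the value group, $q$ the size of the residue field, and $e=v(p)$. The ball $B(a,\gamma)=\{x:v(x-a)\ge\gamma\}$ has *radius* $\gamma$. A subball of radius $\gamma+k$ has *depth* $k$ in it. Its $q$ subballs of depth $1$ are its *children*. A ball is *mixed* for $X$ if it meets both $X$ and its complement.

For $m\in\Gamma_{\ge1}$ put $U_m=1+B(0,m)$. For an integer $m\ge1$, the semialgebraic angular component $\operatorname{ac}_m$ [CL] gives an isomorphism
$$(v,\operatorname{ac}_m):K^\times/U_m\to\Gamma\times(\mathcal O/\pi^m\mathcal O)^\times.$$
The group $Q_{n,m}=\{x:v(x)\in n\Gamma,\ \operatorname{ac}_m(x)=1\}$ has finite index in $K^\times$. A set $S\subseteq\Gamma$ is Presburger exactly when $v^{-1}(S)$ is semialgebraic.

Say that $(C,m)$ *prepares* $X\subseteq K$ if no ball $m$-next to $C$ is mixed for $X$. By cell decomposition [D], every semialgebraic $X\subseteq K$ is prepared by some $(C,m)$. This has three immediate consequences.

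* **(S1)** Every ball has an unmixed subball. If $X$ is infinite, it has interior.
* **(S2)** If $X$ is clopen, it is a union of balls of a single radius.
* **(S3)** For some integer $m$, the set $X\cap v^{-1}(\gamma)$ is $U_m$-invariant for all but finitely many $\gamma$.

## 3. The value group

In this section $\Gamma$ is a $\mathbb Z$-group interpreted in a structure $M$, and every $M$-definable subset of $\Gamma$ is Presburger.

**Theorem 3.1.** *For every definable family $(S_a)$ of subsets of $\Gamma$, with $a$ ranging over any sort, there are integers $n,A\ge1$ such that $|S_a\triangle(S_a+n)|\le A$ for all $a$.*

Nonempty definable subsets of $\Gamma$ that are bounded below have least elements. So induction is valid for definable properties, in $M$ and in its elementary extensions. In particular, in any of these structures a definable set with modulus $n$ is a finite union of progressions of step $n$.

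We can definably choose an element of a nonempty definable subset of $\Gamma$. We can also definably choose a member of a nonempty definable family of bounded subsets of $\Gamma$. Take the least $d$ such that some member lies in $[-d,d]$, and then the lexicographically least such member. It exists because, by induction on $k$, there is a least trace on $[-d,k]$. Both choices are uniform in parameters.

**Lemma 3.2.**

(a) *Every definable function $f:D\to\Gamma$ with $D\subseteq\Gamma$ is piecewise linear.*

(b) *For every definable family $(S_\gamma)_{\gamma\in\Gamma}$ of subsets of $\Gamma$, there is an integer $L$ such that every $L$-separated member has at most $L$ elements.*

Part (a) is due to Belegradek, Verbovskiy and Wagner [BVW]. We include a proof.

*Proof.* If $\Gamma=\mathbb Z$, the Michaux–Villemaire theorem [MV] says that every definable subset of every $\Gamma^k$ is definable in $(\mathbb Z,+,<)$. Both claims then follow from quantifier elimination. So assume $\Gamma\neq\mathbb Z$.

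*Step 1. Let $(E_b)_{b\ge0}$ be a decreasing definable family of subsets of $\Gamma$, with $E_b$ finite for every infinite $b$. Then $E_b$ is finite for some integer $b$.*

Fix an infinite $b_1$, and put $h(x)=\max\{b\le b_1:x\in E_b\}$ for $x\in E_0$. The image of $h$ has finitely many elements above any infinite $b$. It therefore contains no infinite progression, since the upper half of one would violate this. So the image is finite. If an integer $b$ exceeds all standard values of $h$, then $E_b$ is covered by finitely many $E_{b'}$ with $b'$ infinite.

*Step 2. If $f$ is definable on an infinite $D\subseteq\Gamma$, there are $x\ne x'$ in $D$ with both $x-x'$ and $f(x)-f(x')$ standard.*

Suppose not. After restricting to a progression and reparametrizing, $D$ is an infinite interval. Let $E_b$ be the set of $x\in D$ such that $f(x)>f(y)$ whenever $y\in D$ and $0<|y-x|\le b$. This set is $b$-separated, so by Step 1 it is finite for some integer $b$.

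Choose $x_0$ with $x_0+\mathbb Z\subseteq D\setminus E_b$. On $x_0+\mathbb Z$ the function $f$ is injective and has no maximum. By symmetry, assume it has no maximum on $x_0+\mathbb N$. Then
$$\{x\in D:x\ge x_0,\ f(x)>f(y)\text{ for all }y\in[x_0,x)\}$$
is infinite, so it contains an infinite progression $P$. Along $P$, the function $f$ increases by infinite steps. Thus $f(P)$ is an infinite definable set with no two points at standard distance, a contradiction.

*Step 3. Proof of (a).*

Let $E_b$ be the set of $x\in D$ for which no $x'\in D$ satisfies $0<x'-x\le b$ and $|f(x')-f(x)|\le b$. By Steps 2 and 1, $E_b$ is finite for some integer $b$. For $x\in D\setminus E_b$, let $\sigma(x)$ be the least such $x'$.

The pair $(\sigma(x)-x,\ f(\sigma(x))-f(x))$ takes finitely many values. So, outside a finite set, $\Gamma$ splits into finitely many infinite intervals $I$ on which this pair and membership in $D$ depend only on $x$ modulo some integer $n$. On such an $I$, the map $\sigma$ induces a self-map of the residue classes meeting $D\cap I$.

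On a periodic class we get $f(x+kn)=f(x)+c$ with fixed integers $k>0$ and $c$, apart from finitely many $x$. By induction, $f$ is piecewise linear there. On any other class we get $f(x)=f(x+k)-c$ apart from finitely many $x$, with $x+k$ in a periodic class. This proves (a).

*Step 4. Every definable family $(X_a)$ of subsets of $\Gamma$ has a common modulus.*

Otherwise, for infinitely many integers $k\geq1$, some $X_a$ agrees on an infinite interval with a periodic set of least period $k$. For bounded intervals $I$, put
$$P_{a,I}=\{d\ge0:\ \forall x\in I\ (x\in X_a\leftrightarrow x+d\in X_a)\}.$$
For $1\le k\le\ell$ in $\Gamma$, a *$(k,\ell)$-ruler* is a set $P=P_{a,I}\cap[0,\ell]$ such that $P\cap[0,k)=\{0\}$, and $x\in P\leftrightarrow x+k\in P$ for $0\le x\le\ell-k$. By induction there is at most one $(k,\ell)$-ruler, and it is $k$-separated.

For infinitely many integers $k$ there is a $(k,\ell)$-ruler with $\ell$ infinite. Fix an infinite $\ell_0$, and apply (a) to the function sending $k$ to the largest $\ell\le\ell_0$ admitting a $(k,\ell)$-ruler. It follows that a single infinite $\ell$ works for infinitely many integers $k$.

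Let $\mu(k)$ be the largest element of the $(k,\ell)$-ruler, when this ruler exists. Then $\mu(k)>\ell-k$. By (a), $\mu$ is linear on a progression $J$ containing infinitely many positive integers. Take consecutive infinite elements $k,k+d$ of $J$. Their rulers are finite, so $\mu(k)=tk$ and $\mu(k+d)=t'(k+d)$ with $t,t'\in\mathbb N$. The difference of these values is standard, so $t=t'$. Hence $\mu(x)=tx$ throughout $J$. For standard $x\in J$ this contradicts $\mu(x)>\ell-x$.

*Step 5. Proof of (b).*

By Step 4, choose a common modulus $n$ for the sets $S_\gamma$, the sets $\{\gamma:S_\gamma\cap[c,c']\ne\emptyset\}$, and the sets $D_L=\{\gamma:S_\gamma\text{ is }L\text{-separated}\}$. Let $E_b$ be the set of $\gamma$ for which one of $S_\gamma,S_{\gamma+n}$ has a point at distance greater than $b$ from every point of the other.

Suppose $E_b$ is infinite for some infinite $b$. Say infinitely many $\gamma$ have such a point $s(\gamma)\in S_\gamma$, chosen definably; the other case is symmetric. By (a), there is an infinite set $J$ of these $\gamma$ on which $s(\gamma)$ stays at standard distance from a fixed $c$. With $b'=\lfloor b/3\rfloor$, the set $\{\gamma:S_\gamma\cap[c-b',c+b']\neq\emptyset\}$ contains $J$ and misses $J+n$. This contradicts the choice of $n$.

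By Step 1, $E_b$ is finite for some integer $b$. Take an integer $L>\max(2b,n)$. For $\gamma\in D_L$, the set $S_\gamma$ is disjoint from $S_\gamma+n$, so it is finite. Up to a finite set, $D_L$ is a finite union of progressions of step $n$ that avoid $E_b$. For consecutive terms of one of them, matching nearest points is a bijection $S_\gamma\to S_{\gamma+n}$. By induction, $|S_\gamma|$ is constant on each progression. So $|S_\gamma|$ is bounded on $D_L$, and increasing $L$ proves (b). ∎

We next pass to arbitrary parameter sorts. The difficulty is that cardinality is not a definable function, so we cannot simply select large members of a family. We measure size instead by how far a member must be perturbed to move its points by different amounts.

**Lemma 3.3.** *For every definable family $\mathcal F$ of subsets of $\Gamma$, there is an integer $L$ such that every $L$-separated member has at most $L$ elements.*

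*Proof.* Replace $\mathcal F$ by the family of nonempty intersections of its members with bounded intervals. Let $g\in\Gamma_{\ge0}$, and let $S\in\mathcal F$ be $(2g+1)$-separated. A *$g$-shift* of $S$ is a function $\varepsilon:S\to[-g,g]$ such that
$$S'=\{s+\varepsilon(s):s\in S\}\in\mathcal F.$$
The pair $(S,S')$ determines $\varepsilon$, so shifts form a definable family.

For $t\ge1$, call $(S,g,\varepsilon)$ *$t$-stuck* if $S$ is $(2(g+t)+1)$-separated, $\varepsilon$ is a $g$-shift, and no $(g+t)$-shift of $S$ has a strictly finer partition into fibres. Put
$$R_t=\{s'-s:\ (S,g,\varepsilon)\text{ is }t\text{-stuck},\ s<s'\text{ in }S,\ \varepsilon(s)=\varepsilon(s')\}.$$
The sets $R_t$ decrease with $t$, and the elements of $R_t$ exceed $2t$.

*Claim. $R_t$ is finite for some integer $t$.*

For $\gamma\in R_1$, let $h(\gamma)$ be the largest $t$ with $\gamma\in R_t$. Definably choose an $h(\gamma)$-stuck triple $(S_\gamma,g_\gamma,\varepsilon_\gamma)$ witnessing this. By Lemma 3.2(b), $|S_\gamma|$ is bounded on $R_L$ for some integer $L$. By Lemma 3.2(a), $R_L$ is a finite union of progressions on each of which:

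* $S_\gamma=\{s_1(\gamma)<\dots<s_\ell(\gamma)\}$ with $\ell$ fixed;
* the functions $s_i'(\gamma)=s_i(\gamma)+\varepsilon_\gamma(s_i(\gamma))$ are linear;
* for fixed indices $a<b$, we have $s_b(\gamma)-s_a(\gamma)=s_b'(\gamma)-s_a'(\gamma)=\gamma$.

Take an infinite such progression, of step $d$, and put $w_i=s_i'(\gamma+d)-s_i'(\gamma)\in\mathbb Z$. Then $w_b-w_a=d\ne0$. Suppose $\gamma$ and $\gamma+\ell^2d$ lie in the progression. For $1\le k\le\ell^2$, the function
$$s_i(\gamma)\mapsto\varepsilon_\gamma(s_i(\gamma))+kw_i$$
moves $S_\gamma$ onto $\{s_i'(\gamma+kd):i\le\ell\}\in\mathcal F$. It separates $s_a(\gamma)$ from $s_b(\gamma)$. Each pair separated by $\varepsilon_\gamma$ is merged for at most one $k$. So some $k$ gives a strictly finer partition, and therefore $h(\gamma)<\ell^2\max_i|w_i|$. Thus $h$ is bounded by an integer outside a finite set, which proves the claim.

Fix such a $t$ and put $r=|R_t|+1$. In a $t$-stuck triple, all fibres of $\varepsilon$ have at most $r$ elements. Call $S\in\mathcal F$ *$g$-large* if it is $(2g+1)$-separated and has no $g$-shift whose fibres all have at most $r$ elements. This is a definable condition on $(S,g)$.

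Let $g\geq 0$ be an integer and let $S$ be $g$-large. Start with the zero shift $\varepsilon_0$. Given an $it$-shift $\varepsilon_i$ with $(i+1)t\le g$, the triple $(S,it,\varepsilon_i)$ cannot be $t$-stuck. So there is a strictly finer $(i+1)t$-shift $\varepsilon_{i+1}$. This gives $\lfloor g/t\rfloor$ successive strict refinements, and hence $|S|>\lfloor g/t\rfloor$.

Conversely, by the pigeonhole principle, a $(2g+1)$-separated member with more than $r(2g+1)$ elements is $g$-large. If the lemma fails, $g$-large members therefore exist for every integer $g\ge0$. Definably choose one, $T_g$, for each $g\in\Gamma$ for which one exists. As $g\to\infty$ through the integers, both the separation and the size of $T_g$ tend to infinity. This contradicts Lemma 3.2(b). ∎

*Proof of Theorem 3.1.* Work in an $\aleph_1$-saturated elementary extension, with group $\Gamma^*$. By Lemma 3.3, every infinite definable subset of $\Gamma^*$ has two points at standard distance. By saturation, it suffices to show that every definable $S\subseteq\Gamma^*$ has a modulus.

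Let $\Omega$ be the set of $\omega\in\{0,1\}^{\mathbb Z}$ such that, for each $k\in\mathbb N$, infinitely many $b$ satisfy $\mathbf 1_S(b+i)=\omega(i)$ for all $|i|\le k$. It is compact and shift-invariant.

Let $\omega\in\Omega$. By saturation there are $b_0$ and an infinite $\kappa$ such that $\mathbf 1_S(b_0+i)=\omega(i)$ for all $i\in\mathbb Z$, and
$$\{b:(S-b)\cap[-\kappa,\kappa]=(S-b_0)\cap[-\kappa,\kappa]\}$$
is infinite. This set has two points at standard distance, so $\omega$ is periodic.

Distinct periodic sequences cannot agree on all negative integers. By compactness, there is $k$ such that the restriction of $\omega\in\Omega$ to $[-k,-1]$ determines $\omega(0)$. It then determines $\omega$ on $\mathbb N$, and by periodicity everywhere. So $\Omega$ is finite, and its elements have a common period $n$. If $S\triangle(S+n)$ were infinite, König's lemma would give $\omega\in\Omega$ with $\omega(0)\ne\omega(n)$. ∎

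## 4. Two consequences of $(*)$

In Sections 4 and 5, $K$ satisfies $(*)$. Theorem 3.1 applies to its value group, and its conclusion passes to elementary extensions.

The first lemma is known for $P$-minimal fields [CD]. With Theorem 3.1 available, Johnson's argument [J, §2] works under $(*)$.

**Lemma 4.1.** *A decreasing definable family $(C_\gamma)_{\gamma\ge\gamma_0}$ of nonempty clopen subsets of a ball $B$ has a common point. Consequently, in $K$ and its elementary extensions, every nonempty definable chain of balls has a common point.*

*Proof.* Otherwise $r(x)=\min\{\gamma:x\notin C_\gamma\}$ is a locally constant, unbounded function on $B$. Let $n$ be a common modulus for the sets $r(B')$, where $B'\subseteq B$ is a ball. By (S2), $r$ is constant modulo $2n$ on all subballs of some radius $\gamma_1$. For such a subball $B'$, the set $r(B')$ is disjoint from $r(B')+n$, so it is finite. Each ball has finitely many children, so downward induction on the radius shows that $r$ is bounded on $B$. This is a contradiction.

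A definable chain of balls either has a smallest member or has unbounded radii, in which case the first part applies. The assertion about chains is a first-order scheme, so it passes to elementary extensions. ∎

A *congruence subgroup* is a subgroup $H\le K^\times$ containing some $Q_{n,m}$. Put $H[\mu]=\{x\in H:|v(x)|\le\mu\}$.

**Lemma 4.2.** *Let $\mathcal G$ be a definable family of subsets of $K^\times$. There is an integer $m_0$ such that every congruence subgroup $H$ with $H[\mu]\in\mathcal G$ for all $\mu\in\mathbb N$ contains $U_{m_0}$.*

*Proof.* Let $\mathcal H$ be the set of these subgroups. Apply Theorem 3.1 to the sets $v(G)$, $G\in\mathcal G$, obtaining $n$ and $A$. For $H\in\mathcal H$ we have $v(H)=k\Gamma$ for an integer $k\geq1$. Taking $G=H[\mu]$ with $\mu$ large shows that $k\mid n$. So $n\Gamma\subseteq v(H)$.

*Case 1: $\Gamma\ne\mathbb Z$.* Consider those $G\in\mathcal G$ for which some $\mu\in\Gamma_{\ge1}$ satisfies $GU_\mu=G$ and $n\Gamma\cap[0,\mu]\subseteq v(G)$. Let $c(G)$ be the least $m\ge1$ such that $G$ contains a coset of $U_m$.

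If $\mu$ is standard, so is $c(G)$. If $\mu$ is infinite, then $v(G)$ is infinite, and $c(G)$ is standard by (S3). The image of $c$ is thus a definable subset of $\Gamma$ contained in $\mathbb N$. It is bounded in $\Gamma$, so it has a maximum $m_0$ (if it is empty, so is $\mathcal H$). Taking $G=H[\mu]$ with $\mu$ large gives $U_{m_0}\subseteq H$.

*Case 2: $\Gamma=\mathbb Z$.* For $\nu>e$, Hensel's lemma shows that the $p$th power map sends $U_\nu$ onto $U_{\nu+e}$. So if $U_\nu\subseteq HU_{\nu+e}$, repeatedly taking $p$th powers gives $U_\nu\subseteq HU_{\nu+ie}$ for all $i$. Hence $U_\nu\subseteq H$.

Suppose the lemma fails. For $\mu>e$, let $\mathcal G_\mu$ consist of the $G\in\mathcal G$ such that:

1. $n\in v(G)$;
2. $xy\in G$ whenever $x,y\in G$ and $|v(xy)|\le\mu$;
3. $GU_{\nu+e}$ contains no coset of $U_\nu$, for $e<\nu\le\mu$.

These families are uniformly definable and decrease with $\mu$. They are nonempty: choose $H\in\mathcal H$ with $U_\mu\not\subseteq H$, and take $H[\mu']$ with $\mu'\ge\max(\mu,n)$. By Lemma 4.1 there is $u$ with $v(u)=n$ such that, for every $\mu>e$, we have $u\in GU_{\mu+e}$ for some $G\in\mathcal G_\mu$.

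Let $E$ be the definable set of $x\in K^\times$ such that
$$u\in GU_{\mu+e}\ \Longrightarrow\ x\in GU_{\mu+e}\qquad\text{for all }\mu>\max(e,|v(x)|)\text{ and }G\in\mathcal G_\mu.$$
By (2), $E$ contains $u,u^2,u^3,\dots$. By (3) and the choice of $u$, it has empty interior. This contradicts (S1). ∎

## 5. Proof of Theorem A

Let $K^*\succ K$ be $\aleph_1$-saturated. It suffices to prove $(*)$ for every such $K^*$, since any structure elementarily equivalent to $K$ embeds elementarily in one. In this section all notation refers to $K^*$.

The first lemma uses multiplicative stabilizers, as Simon and Walsberg [SW] do for germs in dp-minimal fields.

**Lemma 5.1.** *Let $X\subseteq K^*$ be definable. There is an integer $m_0$ such that, for each integer $m\ge m_0$, the sets $XU_m$ and $XU_{m_0}$ agree on $v^{-1}(\gamma)$ for all but finitely many $\gamma$.*

*Proof.* For $m\geq1$ and $\mu\geq 0$ in $\Gamma$, and a bounded interval $I$, put
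$$G(m,I,\mu)=\{u\neq0:\ |v(u)|\le\mu,\ \forall x\in v^{-1}(I)\ (x\in XU_m\leftrightarrow ux\in XU_m)\}.$$
Letting the parameters of $X$ vary as well gives a family defined over $K$. Take $m_0$ from Lemma 4.2. Congruence subgroups and their standard truncations are defined over $K$, so the same $m_0$ works in $K^*$.

Fix an integer $m\ge m_0$. Membership in $XU_m$ depends only on $(v,\operatorname{ac}_m)$. By Theorem 3.1 there is $n$ such that, outside a finite set, $\Gamma$ splits into finitely many infinite intervals $J$ with the following property: on $v^{-1}(J)$, the set $XU_m$ agrees with a union $X_J$ of cosets of $Q_{n,m}$.

The multiplicative stabilizer $H$ of $X_J$ is a congruence subgroup. Given $\mu\in\mathbb N$, choose an interval $I$ of $n$ consecutive elements with $I+[-\mu,\mu]\subseteq J$. Then $G(m,I,\mu)=H[\mu]$, because $v^{-1}(I)$ meets every coset of $Q_{n,m}$. So $U_{m_0}\subseteq H$, and $XU_m$ is $U_{m_0}$-invariant on $v^{-1}(J)$. ∎

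Call a set *coarsely dense* in a ball $B$ if it meets every subball of standard depth. The next lemma is a Baire category principle.

**Lemma 5.2.** *Let $D\subseteq B$ be definable and coarsely dense in $B$, and let $r:D\to\Gamma$ be definable and bounded below. There is a subball $B'$ of standard depth such that, with $\gamma=\min r(D\cap B')$, the set $r^{-1}(\gamma)$ is coarsely dense in $B'$.*

*Proof.* Put $\varphi(B')=\min r(D\cap B')$, with $\min\emptyset=\infty$. Apply Theorem 3.1 to the sets
$$J_x=\{\gamma\ge\operatorname{rad}B:\ \varphi(B(x,\gamma+1))>\varphi(B(x,\gamma))\},\qquad x\in B,$$
obtaining $n$ and $A$. Every ball has a child with the same value of $\varphi$. If the lemma fails, every subball of standard depth also has a subball of standard depth with a larger value.

We can therefore descend until $\varphi$ increases, descend $n$ further steps without an increase, and repeat this $A+1$ times. For $x$ in the last ball, $(J_x+n)\setminus J_x$ has more than $A$ elements, a contradiction. ∎

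Let $R=\bigcup_{k\in\mathbb N}\pi^{-k}\mathcal O$. The use of quotients of a discrete set in the next proof is inspired by Hieronymi's work over the reals [H].

**Lemma 5.3.** *Let $Y$ be a definable union of cosets of $\mathcal O$ with $(Y-Y)\cap R\subseteq\mathcal O$. Then $Y$ is a finite union of cosets.*

*Proof.* Suppose not. We first find a point $y_0\in Y$ and a radius $\delta$, below every integer, such that:

* (i) for each $k\in\mathbb N$, the ball $B(y_0,\delta-k)$ contains finitely many cosets from $Y$;
* (ii) $\delta-k\in v(Y-y_0)$ for infinitely many $k\in\mathbb N$.

The *weight* of a ball is the number of cosets from $Y$ that it contains. A ball is *branching* if its radius is negative and at least two of its children meet $Y$. By hypothesis, the radius of a branching ball is below every integer. Apply Theorem 3.1 to the sets $\{\gamma:B(y,\gamma)\text{ is branching}\}$, $y\in Y$, obtaining $n$ and $A$.

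For $y\in Y$, call $B(y,\gamma)$ a *stop* if it is not branching but $B(y,\gamma-n)$ is. A point of $Y$ lies in at most $A$ stops. By saturation some ball has infinite weight. Choose such a ball $B$ contained in as many stops as possible. Every stop strictly inside $B$ then has finite weight. By saturation these weights are bounded by an integer $w\ge1$.

Choose $B(y_0,\delta)\subseteq B$, with $y_0\in Y$, of weight greater than $w$ and with $\delta$ maximal. Every subball of $B$ of radius $\delta+1$ has weight at most $w$. Hence $\delta-\operatorname{rad}B$ is infinite, and (i) holds.

Suppose there is an integer $k_0\geq0$ such that $B(y_0,\delta-k)$ is not branching for any integer $k\ge k_0$. Since $B$ has infinite weight, there is a largest $\gamma\in[\operatorname{rad}B,\delta-k_0)$ with $B(y_0,\gamma)$ branching, and $\delta-\gamma$ is infinite. Then $B(y_0,\gamma+n)$ is a stop strictly inside $B$ of weight greater than $w$, a contradiction. So $B(y_0,\delta-k)$ is branching for infinitely many $k\in\mathbb N$. This gives (ii) and shows that $\delta$ is below every integer.

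Translate so that $y_0=0$. For $\kappa\in\Gamma_{\ge0}$ put
$$Z_\kappa=\{y/y':\ y,y'\in Y,\ \delta-\kappa\le v(y)=v(y')\le\delta\}.$$
By (i), for standard $\kappa$ the set $Z_\kappa$ is covered by finitely many balls of the infinite radius $-\delta$.

Take $m_0$ from Lemma 5.1 for $Y$. By (ii), for each integer $m\ge m_0$ there are $k\in\mathbb N$ and $y'\in Y$ with $v(y')=\delta-k$ and $y'U_{m_0}\subseteq YU_m$. So $\bigcup_{k\in\mathbb N}Z_k$ is coarsely dense in the ball $U_{m_0}$.

Apply Lemma 5.2 on this ball to $r(z)=\min\{\kappa:z\in Z_\kappa\}$. The resulting minimum is standard. So a single $Z_k$ with $k\in\mathbb N$ is coarsely dense in a ball of standard radius. This is impossible for a set covered by finitely many balls of infinite radius. ∎

**Lemma 5.4.** *Let $Y$ be a definable union of balls of radius $\gamma$. Only finitely many balls of radius $\gamma-1$ are mixed for $Y$.*

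*Proof.* Rescale so that $\gamma=0$, and suppose the conclusion fails. Each $\pi^{-k}\mathcal O/\mathcal O$ is finite. So König's lemma gives a union $\omega\subseteq R$ of cosets of $\mathcal O$ such that:

* $\pi^{-1}\mathcal O$ is mixed for $\omega$;
* for each $k\in\mathbb N$, the sets $Y-y$ and $\omega$ agree on $\pi^{-k}\mathcal O$ for infinitely many cosets $y+\mathcal O$.

Let $H=\{h\in R:\omega+h=\omega\}$. This is an additive group with $\mathcal O\subseteq H\ne R$, and $H/\mathcal O$ is countable. By saturation there are $y_0$ and an infinite $\kappa$ such that $(Y-y_0)\cap R=\omega$, and
$$W=\{h:\ Y-y_0-h\text{ and }Y-y_0\text{ agree on }B(0,-\kappa)\}$$
contains $H$ and contains infinitely many cosets of $\mathcal O$. Indeed, any finitely many of these requirements are met with a large standard $\kappa$. If two elements of $W$ differ by an element of $R$, that element stabilizes $\omega$. Hence
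$$(W-W)\cap R=W\cap R=H.$$

If $H\subseteq\pi^{-k}\mathcal O$ for some $k\in\mathbb N$, then $\pi^kW+\mathcal O$ contradicts Lemma 5.3.

Otherwise, apply Lemma 5.1 to $W$ with $m=m_0+e$. For arbitrarily large integers $k$, there is $h\in H$ with $v(h)=-k$ and $hU_{m_0}\subseteq HU_{m_0+e}$. Writing $\Lambda=\pi^{m_0-k}\mathcal O$, we obtain $\Lambda\subseteq H+p\Lambda$. Iteration gives $\Lambda\subseteq H+p^i\Lambda$ for all $i$, so $\Lambda\subseteq H$. As $k$ is arbitrarily large, $H=R$, a contradiction. ∎

**Lemma 5.5.** *For every definable $X\subseteq K^*$ there is an integer $d$ such that every ball has a subball of depth $d$ that is not mixed for $X$.*

*Proof.* Otherwise, by saturation, there is a ball $B$ all of whose subballs of standard depth are mixed. Let $D$ be the set of points of $B$ that lie in an unmixed ball. It is dense in $B$, since the first assertion of (S1) transfers from $K$. For $x\in D$, let $r(x)$ be the least radius of an unmixed ball containing $x$. Then $r(x)-\operatorname{rad}B$ is infinite.

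By Lemma 5.2, some $r^{-1}(\gamma)$ is coarsely dense in a subball of standard depth. So infinitely many unmixed balls of radius $\gamma$ are children of mixed balls. Replacing $X$ by its complement if necessary, infinitely many of these children are disjoint from $X$. Then infinitely many balls of radius $\gamma-1$ are mixed for $X+B(0,\gamma)$. This contradicts Lemma 5.4. ∎

*Proof of Theorem A.* Let $X\subseteq K^*$ be definable, nonempty and different from $K^*$. Take $d$ from Lemma 5.5.

Fix $a\in K^*$, and choose $m$ at least as large as the integers given by Lemma 5.1 for $X-a$ and for its complement. For $v(x)$ outside a finite set, if $a+xU_m$ is mixed, then all its subballs of depth $d$ are mixed. The latter is impossible. So the set
$$\{v(x):x\neq0,\ a+xU_m\text{ is mixed for }X\}\tag{5.1}$$
is finite. It decreases as $m$ increases. By saturation, there are integers $m$ and $A$ such that it has at most $A$ elements for every $a$.

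Let $T$ be the definable set of balls that have a mixed subball of depth $m$. It is nonempty, and any ball containing a member of $T$ lies in $T$. Call a ball a *fork* if two of its children lie in $T$. If $B(a,\gamma)$ is a fork, one of these children omits $a$, and so $\gamma$ belongs to (5.1). Thus each point lies in at most $A$ forks.

The smallest ball containing two disjoint members of $T$ is a fork, and each fork has $q$ children. So $T$ contains at most $q^A$ pairwise disjoint balls. Choose pairwise disjoint $B_1,\dots,B_s\in T$ with $s$ maximal. Every member of $T$ is comparable with some $B_i$, and the members comparable with a given $B_i$ form a definable chain. By Lemma 4.1 this chain has a common point $c_i$.

Every member of $T$ therefore meets $C=\{c_1,\dots,c_s\}$. A ball $1$-next to $C$ misses $C$, so it is not in $T$. Hence $(C,m+1)$ prepares $X$.

For $c\in C$, consider the semialgebraic set
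$$D_c=\{x\ne c:\ v(x-c)\ge v(x-c')\text{ for all }c'\in C\}.$$
On $D_c$, membership in $X$ depends only on $v(x-c)$ and $\operatorname{ac}_{m+1}(x-c)$. For each of the finitely many angular components, the corresponding set of valuations is definable, hence Presburger by Theorem 3.1. So $X\cap D_c$ is semialgebraic. The sets $D_c$ cover $K^*\setminus C$, so $X$ is semialgebraic. ∎

## 6. Proof of Theorem C

Write $f[y,z]=(f(y)-f(z))/(y-z)$. We use three known facts about $P$-minimal fields.

* **(P1)** A definable unary function is strictly differentiable outside a finite set. That is, $f[y,z]\to f'(x)$ as $(y,z)\to(x,x)$ with $y\ne z$ [J].
* **(P2)** Every definable $W\subseteq K\times\Gamma^k$ is semialgebraic [CD, Theorem C]. By preparation of families in the pure field [CHR, CHRV], one pair $(C,m)$ therefore prepares all fibres $W_\xi\subseteq K$.
* **(P3)** A definable function from a subset of $K$ to $K$ has finitely many infinite fibres, and has a definable section over its image. This follows from additivity of dimension and definable finite choice [CDL].

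We also use the following consequence of Lemma 3.2(a). A monotone definable function from a subset of $\Gamma$ to $\Gamma$, defined at all large integers, has standard increments at all sufficiently large integers.

### Proof of part (1)

Let $Z$ be the set where $f$ is strictly differentiable with derivative zero. Then $f(Z)$ is finite. Otherwise a definable section $f(Z)\to Z$ would be differentiable at an interior point, and the chain rule would give $0=1$. So outside a finite set $C_0$, the function $f$ is strictly differentiable, and it is locally constant wherever $f'=0$.

For $x\notin C_0$ and $\lambda\in\Gamma_{\ge1}$, let $r_\lambda(x)\in\Gamma\cup\{-\infty\}$ be the least radius of a ball around $x$ on which $f[y,z]\in f'(x)U_\lambda$ for all $y\ne z$. It is nondecreasing in $\lambda$.

Suppose (1) fails, and work in a $|K|^+$-saturated extension $K^*$. By saturation there are $x_0$ and $\gamma$ with
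$$\gamma<r_j(x_0),\qquad \gamma\ge v(x_0-c)+m\quad\text{for all }c\in K,\ m\in\mathbb N.$$
We have $f'(x_0)\ne0$. Otherwise $x_0$ would lie in a $K$-definable fibre of $f$. Preparing that fibre would show that $f$ is constant on $B(x_0,\gamma)$, contrary to $\gamma<r_j(x_0)$.

*Rescaling.* Increase $j$ so that $r_\lambda(x_0)-r_j(x_0)$ is standard for all integers $\lambda\ge j$. Choose $t$ with $v(t)=r_j(x_0)$, and let $R$ be as in Section 5. For every finite nonempty $C\subseteq K$ and integer $m\geq1$, the set $x_0+tR$ lies in one ball $m$-next to $C$. By (P2), every $K$-definable function to $\Gamma$ or to a finite set is constant on it. This applies to $r_\lambda$, $v(f')$ and $\operatorname{ac}_\lambda(f')$ for integers $\lambda\geq1$. It also applies, for $k\in\mathbb N$, to
$$o_k(x)=\min\{v(f(y)-f(z)):\ y,z\in B(x,r_j(x)-k)\}.$$
This minimum exists for $x\in x_0+tR$, because the ball is a finite union of balls of radius $v(t)$, on each of which $f$ is bounded and nonconstant.

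The function $k\mapsto o_k(x_0)$ is definable and monotone. Choose an integer $k_0\ge1$ such that $o_k(x_0)-o_{k_0}(x_0)$ is standard for all integers $k\ge k_0$. Choose $s$ with $v(s)=o_{k_0}(x_0)$, and put
$$F(y)=\frac{f(x_0+ty)-f(x_0)}s,\qquad \alpha=F'(0).$$
Our choices give the following properties.

* (a) $F(R)\subseteq R$. On each ball of radius $-k_0$ in $R$, the minimum of $v(F(y)-F(z))$ is $0$.
* (b) For each integer $\lambda\ge j$ there is $\rho_\lambda\in\mathbb N$ such that $F[y,z]\in\alpha U_\lambda$ for all distinct $y,z\in R$ with $v(y-z)\ge\rho_\lambda$. We may take $\rho_j=0$.
* (c) On no ball of negative radius in $R$ is $F[y,z]\in\alpha U_j$ for all $y\ne z$.

In particular, $v(\alpha)=v(F(1)-F(0))\ge0$.

*Counting.* Put $g(y)=F(y)-\alpha y$ and $Y_k=g(B(0,-k))$ for $k\in\mathbb N$. By (b), $Y_k$ is covered by $q^{\rho_\lambda+k}$ balls of radius $\rho_\lambda+\lambda$. For $\lambda>k+i$, covering a ball of radius $i\in\mathbb N$ requires $q^{\rho_\lambda+\lambda-i}>q^{\rho_\lambda+k}$ such balls. So $Y_k$ contains no ball of standard radius.

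The sets $Y_k$ belong to one definable family. By $P$-minimality and saturation, there are integers $A,m$ such that each $Y_k$ is prepared by some $(C_k,m)$ with $|C_k|\le A$. Let $\mathfrak n=\bigcap_{i\in\mathbb N}\pi^i\mathcal O$. Since $Y_k$ contains no ball of standard radius, $Y_k\subseteq C_k+\mathfrak n$. The sets $Y_k$ increase, so $g(R)$ meets at most $A$ cosets of $\mathfrak n$.

One of these cosets, say $b+\mathfrak n$, has a preimage in $R$ containing elements of valuation $-k$ for infinitely many $k\in\mathbb N$. For a large integer $i$, this preimage is the intersection of $R$ with the semialgebraic set $\{y:v(g(y)-b)\ge i\}$. By (S3), it contains a ball $B$ of radius $-k_0$. Thus
$$F(y)-F(z)\in\alpha(y-z)+\mathfrak n\qquad(y,z\in B).$$

By (a), $\alpha\notin\mathfrak n$. So for $y,z\in B$ with $v(y-z)<0$, we have $F[y,z]\in\alpha+\mathfrak n\subseteq\alpha U_j$. For distinct $y,z\in B$ with $v(y-z)\ge0$, the same conclusion holds by (b). This contradicts (c). ∎

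### Proof of part (2)

Write $\mathrm{RV}_n=\{0\}\cup K^\times/U_n$ for integers $n\ge1$. By [CHRV, Theorem 2.2.8], it suffices to verify the following in every model $K$, for every $f:K\to K$ definable over a set $A\subseteq K\cup\mathrm{RV}_n$.

* **(T1)** There are a finite $A$-definable $C$ and an integer $m$ such that, on each ball $m$-next to $C$, either $f$ is constant or $v(f(y)-f(z))-v(y-z)$ is constant for $y\neq z$.
* **(T2)** The function $f$ has finitely many infinite fibres.

Condition (T2) is part of (P3). For (T1), put $A_0=A\cap K$. Write $f=f_\xi$, where $(f_\eta)_{\eta\in\mathrm{RV}_n^k}$ is an $A_0$-definable family of functions $K\to K$. Since $K^\times/U_n$ is definably the product of $\Gamma$ with a finite set, (P2) applies to families indexed by $\mathrm{RV}_n^k$.

For fixed $x$, prepare the family of singletons $\{f_\eta(x)\}$. They must all lie in the preparing set, so $\{f_\eta(x):\eta\in\mathrm{RV}_n^k\}$ is finite. This holds in every elementary extension, so its size is bounded independently of $x$. Skolem functions give $A_0$-definable functions $h_1,\dots,h_s$ that list it for each $x$.

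By part (1) with $j=1$ and by (P2), some $(C,m)$ satisfies (1) for every $h_i$ and prepares all the sets $\{x:f_\eta(x)=h_i(x)\}$. For fixed $m$ and $|C|$, this is an $A_0$-definable condition on $C$. Skolem functions therefore let us take $C$ to be $A_0$-definable. On each ball $m$-next to $C$, the function $f$ equals one of the $h_i$, which gives (T1). ∎
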